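\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathscr B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Relative extreme amenability]{Relative extreme amenability of unitary groups of von Neumann algebras}
\author{Claude}
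\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano and Pestov characterized the approximately finite-dimensional von Neumann algebras as those whose unitary group splits into a compact factor and an extremely amenable one. We extend their theorem to arbitrary pairs of subalgebras $P,N$ of an arbitrary von Neumann algebra $M$. The group $U(P)$ is amenable relative to $U(N)$ if and only if it is extremely amenable relative to $U(N)$ up to a compact factor, if and only if $P$ is locally approximated by conjugates of algebras $eNe\oplus F$ with $F$ finite-dimensional. It is natural to expect these properties to be equivalent to injectivity of $P$ relative to $N$. We prove that, for a given $N$, this is so for all $P$ and $M$ exactly when the finite summand of $N$ is injective. For a non-injective factor $M$, the subgroup $U(N)$ is co-amenable in $U(M)$ only if $M$ is approximately conjugate into $N$. We also answer a question of Giordano and Pestov by showing that the group of non-singular transformations is not amenable in the uniform topology.
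\end{abstract}

\maketitle

\section{Introduction}

A \emph{flow} of a topological group is a compact Hausdorff space on which it acts continuously. The group is \emph{extremely amenable} when each of its flows has a fixed point, and \emph{amenable} when this is true of its convex flows, on which it acts affinely. Unitary groups of von Neumann algebras, which in this article always carry the strong topology, supply basic examples. De la Harpe \cite{dlH} showed that $U(M)$ is amenable exactly when $M$ is injective or, equivalently \cite{Co,El}, approximately finite-dimensional (AFD). Building on the work of Gromov and Milman \cite{GM}, Giordano and Pestov \cite[Theorem 3.3]{GP} proved that $U(M)$ is then the direct product of a compact group and an extremely amenable group. Another proof in the properly infinite case appears in \cite{GN}, and other topologies on unitary groups are studied in \cite{AST,Oz}.

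Each side of this theorem has a relative version. For groups it is Eymard's co-amenability \cite{Ey} and its extension to pairs of subgroups \cite{CM}: one only asks for fixed points in those flows where a given subgroup already has one. For algebras it is relative injectivity, also called relative amenability, developed in \cite{Po,AD,MP,OP,BMO}. Our aim is to prove the Giordano--Pestov theorem in the relative setting, where as far as we know it has not been considered. The original proof starts from the structure theory of injective algebras, which is of no help when the algebras are arbitrary.

Let $P$ and $N$ be von Neumann subalgebras of $M$. We assume nothing about types, preduals, traces or conditional expectations. Call $P$ \emph{AFD relative to $N$} if every finite set of unitaries of $P$ can be strongly approximated inside a unitary conjugate of an algebra $eNe\oplus F$, where $e$ is a projection of $N$ and $F\subseteq(1-e)M(1-e)$ is finite-dimensional. Theorem \ref{main} says that this happens if and only if $U(P)$ is amenable relative to $U(N)$, and if and only if $U(P)$ is the product of a compact group and a group that is extremely amenable relative to $U(N)$. The theorems of de la Harpe and of Giordano and Pestov form the case $N=\C$, $P=M$.

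One would like to add relative injectivity to this list. Theorem \ref{sharp} determines when that is possible. It is possible whenever $N$ is properly infinite, so after stabilization relative injectivity is always equivalent to a fixed point property on compact spaces (Corollary \ref{stable}). In general the equivalence holds for all $M$ and $P$ if and only if the finite summand of $N$ is injective. It fails even for some subfactors of index two. The reason is a dichotomy (Corollary \ref{dichotomy}): if $M$ is a factor and $U(N)$ is co-amenable in $U(M)$, then either $M$ is injective or $M$ is approximately conjugate into $N$.

The main new step is Proposition \ref{key}. It uses the restriction of a unitary to $1-p$, for a projection $p$, to normalize its restriction to $p$ modulo $U(N)$. This turns an invariant mean on a coset space into a completely positive map defined on all bounded operators. The other tools are known. The relation between vectors and functionals on the commutant goes back to Bures \cite{Bu} and Uhlmann \cite{Uh}. Absorbing multiplicity by isometries in the properly infinite case is an idea from Haagerup's work \cite{Ha2}. We pass from invariant measures to fixed points by a theorem of Glasner, Tsirelson and Weiss \cite{GTW}; see \cite{HS} for related work on non-amenable unitary groups.

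The short last section is independent of the others. It gives a negative answer to the question, left open in \cite[\S6.1]{GP}, whether the group of non-singular transformations is amenable in the uniform topology.

\section{Relative amenability and fixed points}

Throughout, $M$ is a von Neumann algebra on a Hilbert space $H$, and $P,N$ are von Neumann subalgebras containing its unit.

\subsection{Pairs of subgroups}

\begin{definition}
Let $L$ and $L_0$ be subgroups of a topological group $G$. Say that $L$ is \emph{amenable relative to} $L_0$ if every compact convex $G$-flow with an $L_0$-fixed point has an $L$-fixed point. If the same holds for all $G$-flows, $L$ is \emph{extremely amenable relative to} $L_0$. When $G$ is amenable relative to $L_0$, one calls $L_0$ \emph{co-amenable}.
\end{definition}

For us $G=U(M)$. Uniform continuity on $U(M)$ will refer to the pseudometrics $\norm{(x-x')\xi}$, $\xi\in H$. Let $\mathcal C$ be the $C^*$-algebra of bounded uniformly continuous functions $f$ on $U(M)$ such that $f(vx)=f(x)$ for all $v\in U(N)$. Put $(\sigma_uf)(x)=f(xu)$.

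\begin{lemma}\label{mean}
If $U(P)$ is amenable relative to $U(N)$, then $\mathcal C$ has a state $m$ invariant under $\sigma_u$ for all $u\in U(P)$.
\end{lemma}

\begin{proof}
As $\norm{(xu-x)\xi}=\norm{(u-1)\xi}$, the action $\sigma$ of $U(M)$ on $\mathcal C$ is point-norm continuous. Hence the state space of $\mathcal C$ is a convex flow. Evaluation at $1$ is fixed by $U(N)$.
\end{proof}

Write $P=P_0\oplus P_1$, where $P_0$ is a product of matrix algebras and $P_1$ has no finite-dimensional summand. Then $U(P)=U(P_0)\times U(P_1)$, and the first factor is compact.

\begin{proposition}\label{extreme}
The group $U(P)$ is amenable relative to $U(N)$ if and only if $U(P_1)$ is extremely amenable relative to $U(N)$.
\end{proposition}

\begin{proof}
For sufficiency, average a $U(P_1)$-fixed point of a convex flow over $U(P_0)$.

For necessity, let $Y$ be a flow with a $U(N)$-fixed point. Applying the hypothesis to the probability measures on $Y$ gives a $U(P)$-invariant measure $\nu$. By \cite[Theorem 1.1]{GTW}, an invariant probability measure on a flow of a Polish L\'evy group is supported by fixed points. The unitary groups of $\B(\ell^2)$ and $L^\infty[0,1]$ are such groups \cite{GM,Gl}. Every projection $p\in P_1$ is an orthogonal sum of projections $q$ of two kinds: minimal ones, which lie in a copy of $\B(\ell^2)$ inside $P_1$, and ones for which $qPq$ is diffuse and countably decomposable, which lie in a copy of $L^\infty[0,1]$. Thus each $\exp(itq)$ fixes the support of $\nu$ pointwise. The pointwise stabilizer of the support is a closed subgroup, so it contains every $\exp(itp)$, and therefore $U(P_1)$.
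\end{proof}

\subsection{Vectors and functionals on the commutant}

We write $\omega_{\xi,\eta}(y)=\ip{y\xi}{\eta}$ and $\omega_\xi=\omega_{\xi,\xi}$. In the standard form of a von Neumann algebra \cite{Ha1}, each normal positive functional $\psi$ is represented by a unique vector $\kappa(\psi)$ of the positive cone, and
\begin{equation}\label{ps}
\norm{\kappa(\psi)-\kappa(\psi')}^2\le\norm{\psi-\psi'}.
\end{equation}
The next lemma is well known (cf.\ \cite{Bu,Uh}).

\begin{lemma}\label{bures}
For a von Neumann algebra $B$ on $H$ and vectors $\eta,\eta'\in H$,
\[\inf_{v\in U(B)}\norm{v\eta-\eta'}^2\le\norm{(\omega_\eta-\omega_{\eta'})|_{B'}}.\]
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'$ represent the two functionals in the standard form of $B'$. Let $V,V'$ be the $B'$-linear partial isometries with initial spaces $\overline{B'\eta}$, $\overline{B'\eta'}$ that send $\eta$ to $\kappa$ and $\eta'$ to $\kappa'$. Then $c=V'^*V$ is a contraction in $B$ and $\ip{c\eta}{\eta'}=\ip{\kappa}{\kappa'}$. By the Russo--Dye theorem, $\sup_v\operatorname{Re}\ip{v\eta}{\eta'}\ge\ip\kappa{\kappa'}$. So the infimum is at most $\norm{\kappa-\kappa'}^2$, and \eqref{ps} applies.
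\end{proof}

Let $\cU$ be an ultrafilter on a set $I$, and let $\cH$ be the corresponding Hilbert space ultrapower of $H$. Bounded families of operators act on $\cH$. Denote by $B'_\cU$ the $C^*$-algebra of operators given by bounded families in $B'$.

\begin{lemma}\label{ultra}
\textup{(a)} Let $q_i\in B$ be projections, and let $\eta_1,\dots,\eta_k$ and $\eta_1',\dots,\eta_k'$ lie in the range of $(q_i)$. Suppose that $\ip{y\eta_j}{\eta_l}=\ip{y\eta'_j}{\eta'_l}$ for all $j,l$ and all $y\in B'_\cU$. Then there are $v_i\in U(q_iBq_i)$ with $(v_i)\eta_j=\eta_j'$ for all $j$.

\textup{(b)} Let $s$ be a projection commuting with $B'_\cU$, and let $D\subseteq\cH$ be finite-dimensional. Then there are projections $e_i\in B$ such that $(e_i)$ agrees with $s$ on $D$.
\end{lemma}

\begin{proof}
(a) Represent the vectors by families with $i$-th terms in $q_iH$. For each $i$, the two $k$-tuples define two functionals on $M_k(B'q_i)$. The norm of their difference tends to $0$ along $\cU$, as one sees by testing it on a nearly norming contraction for each $i$. Apply Lemma \ref{bures} to $q_iBq_i$ acting diagonally on $(q_iH)^k$.

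(b) We may assume $sD\subseteq D$. By (a), some family of unitaries $v_i\in B$ agrees with $2s-1$ on $D$. Take $e_i=1_{(0,1]}(\operatorname{Re}v_i)$.
\end{proof}

\section{Unitary groups of pairs of von Neumann algebras}

\subsection{A characterization of relatively AFD subalgebras}

\begin{definition}\label{afd}
The algebra $P$ is \emph{AFD relative to $N$} in $M$ if for all $u_1,\dots,u_k\in U(P)$ and all strong neighbourhoods $V_j$ of $u_j$ there exist $w\in U(M)$, a projection $e\in N$ and a finite-dimensional $*$-subalgebra $F\subseteq M$ with unit $1-e$, such that each $V_j$ contains a unitary of $w^*(eNe\oplus F)w$. If one can always take $e=1$, then $P$ is \emph{approximately conjugate into} $N$.
\end{definition}

The value $e=0$ is allowed. Thus $M$ is AFD relative to $\C$ exactly when it is AFD in the usual local sense, which is equivalent to injectivity \cite{Co,El}. After replacing $H$ by a finite multiple of itself, it is enough to check Definition \ref{afd} for neighbourhoods $\{u:\norm{(u-u_j)\xi}<\e\}$ given by a single vector $\xi$.

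\begin{definition}\label{inj}
The algebra $P$ is \emph{injective relative to $N$} in $M$ if there is a unital completely positive $M'$-bimodule map $N'\to P'$.
\end{definition}

Such a map passes to amplifications of $H$ and to reductions by projections of $M'$, so the definition does not depend on $H$. For $P=M$ it asks for a conditional expectation from $N'$ onto $M'$, as in \cite{BMO}. For tracial $M$ it is a form of the relative amenability of \cite{OP}.

\begin{theorem}\label{main}
For von Neumann subalgebras $P,N$ of a von Neumann algebra $M$, the following are equivalent.
\begin{enumerate}
\item $U(P)$ is amenable relative to $U(N)$ in $U(M)$.
\item $U(P)$ is the direct product of a compact group and a group that is extremely amenable relative to $U(N)$ in $U(M)$.
\item $P$ is AFD relative to $N$ in $M$.
\end{enumerate}
These conditions imply that $P$ is injective relative to $N$.
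\end{theorem}

\begin{theorem}\label{sharp}
For a von Neumann algebra $N$, the following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $M\supseteq N$ and $P\subseteq M$ is injective relative to $N$, the conditions of Theorem \ref{main} hold.
\item[(b)] The finite summand of $N$ is injective (possibly zero).
\end{enumerate}
\end{theorem}

We begin with the easy parts of Theorem \ref{main}. Proposition \ref{extreme} gives (1)$\Rightarrow$(2), and averaging over the compact factor gives the converse. If $m$ is the state from Lemma \ref{mean}, the formula
\[\ip{\Phi(y)\xi}{\eta}=m\bigl(x\mapsto\ip{yx\xi}{x\eta}\bigr),\qquad y\in N',\]
defines a map as in Definition \ref{inj}.

To prove (3)$\Rightarrow$(1), let $y_0$ be a $U(N)$-fixed point of a convex flow. Given $w,e,F$ as in Definition \ref{afd}, the point
\[w^*\int_{U(F)}(e+f)y_0\,df\]
is fixed by every unitary of $w^*(eNe\oplus F)w$. These points form a net indexed by the finite sets and neighbourhoods in the definition. By joint continuity, each cluster point is fixed by $U(P)$.

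The implication (1)$\Rightarrow$(3) occupies the next three subsections.

\subsection{Approximations from completely positive maps}

\begin{proposition}\label{infinite}
Let $n$ be a central projection of $N$ with $Nn$ properly infinite. Suppose $\Phi\colon N'\to P'$ is as in Definition \ref{inj} and $\Phi(n)=1$. Then $P$ is AFD relative to $N$, with $e=n$ and $F=\C(1-n)$.
\end{proposition}

\begin{proof}
Fix $u_1,\dots,u_k\in U(P)$, $\xi\in H$ and $\e>0$. Put $u_0=1$ and $\vec\xi=(u_j\xi)_{j=0}^k$. Define a positive functional on $M_{k+1}(N')$ by
\[\varphi\bigl((y_{jl})\bigr)=\sum_{j,l}\ip{\Phi(y_{jl})u_l\xi}{u_j\xi}.\]
It is supported by $n$, and its restriction to $M_{k+1}(M')$ is the normal functional $\omega_{\vec\xi}$. Its diagonal entries $\varphi_{jj}$ all coincide, because $\Phi$ takes values in $P'$. Approximate $\varphi$ weak$^*$ by normal positive functionals supported by $n$. By Mazur's theorem, some convex combination $\psi$ of these satisfies
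\[\norm{(\psi-\omega_{\vec\xi})|_{M_{k+1}(M')}}<\e^2,\qquad\norm{\psi_{jj}-\psi_{00}}<\e^2\quad(1\le j\le k).\]

Write $\psi=\sum_i\omega_{\zeta_i}$ with $\zeta_i\in(nH)^{k+1}$, and choose isometries $s_i\in Nn$ with orthogonal ranges. Then $\psi=\omega_{\vec\eta}$ for $\vec\eta=(\eta_j)_{j=0}^k=\sum_is_i\zeta_i$. Lemma \ref{bures}, applied to $M$ on $H^{k+1}$ and to $Nn$ on $nH$, gives $w\in U(M)$ and $v_j\in U(Nn)$ with
\[\norm{wu_j\xi-\eta_j}<\e,\qquad\norm{v_j\eta_0-\eta_j}<\e.\]
Hence $\norm{w^*(v_j+1-n)w\xi-u_j\xi}<3\e$.
\end{proof}

Call a positive element of $P'\cap M$ \emph{admissible} if it equals $\Phi(1)$ for some completely positive $M'$-bimodule map $\Phi\colon\B(H)\to P'$. The admissible elements are closed under sums, under the maps $a\mapsto c^*ac$ with $c\in P'\cap M$, and, by compactness, under bounded ultraweak limits. Hence the support of an admissible element is admissible, and there is a largest admissible projection. We denote it by $z$. Every admissible element is supported under $z$, and every projection of $P'\cap M$ below $z$ is admissible. When $P=M$, the algebra $Mz$ is the largest injective summand of $M$.

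\begin{lemma}\label{absolute}
A projection $r\in P'\cap M$ is admissible if and only if $Pr$ is AFD relative to $\C r$ in $rMr$.
\end{lemma}

\begin{proof}
Given a net of approximating finite-dimensional algebras $F\subseteq rMr$, take a point-ultraweak cluster point of the maps $S\mapsto\int_{U(F)}f^*Sf\,df$. It is an $M'$-bimodule map into $P'$ sending $1$ to $r$.

Conversely, let $\Phi(1)=r$, and let $c$ be the central support of $r$ in $M$. By Arveson's theorem, the isomorphism $M'r\to M'c$ extends to a unital completely positive map $\B(rH)\to\B(cH)$. Its composition with $\Phi$ shows that $Pr$ is injective relative to $\C r$ in $rMr$. So we may assume $r=1$. We may also treat the direct summands of $M$ separately.

If $M$ is properly infinite, apply Proposition \ref{infinite} to a unital copy of $\B(\ell^2)$ in $M$, and use that $\B(\ell^2)$ is AFD. Otherwise we may assume that $M$ has a faithful normal tracial state and $H=L^2(M)$, with conjugation $J$. The state $\ip{\Phi(\cdot)\hat1}{\hat1}$ on $\B(H)$ extends the trace of $JPJ$. It is $JPJ$-central, since for $a\in P$ its values at $Ja^*JS$ and $SJa^*J$ are $\ip{a\Phi(S)\hat1}{\hat1}$ and $\ip{\Phi(S)a\hat1}{\hat1}$. Therefore $P$ is injective, and so AFD \cite{Co,El}.
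\end{proof}

\subsection{Invariant means on the coset space}

For $\xi,\zeta\in H$, define $f_{\xi,\zeta}\in\mathcal C$ by
\[f_{\xi,\zeta}(x)=\sup\{\abs{\ip{yx\zeta}{x\xi}}:y\in N',\ \norm y\le1\}.\]

\begin{proposition}\label{key}
Let $m$ be a $U(P)$-invariant state on $\mathcal C$ and let $p\in P$ be a projection. Then $m(f_{\xi,\zeta})=0$ for all $\xi\in p(1-z)H$ and $\zeta\in(1-p)H$.
\end{proposition}

\begin{proof}
Fix $\zeta\in(1-p)H$ with $\norm\zeta\le1$, and let $G_p=U(pPp)+(1-p)$. Let $K$ be the standard Hilbert space of $N'$, and put $\kappa_x=\kappa(\omega_{x\zeta}|_{N'})\in K$. By \eqref{ps}, the map $x\mapsto\kappa_x$ is uniformly continuous. Moreover,
\[\norm{y\kappa_x}=\norm{yx\zeta},\qquad\kappa_{vxg}=\kappa_x\qquad(y\in N',\ v\in U(N),\ g\in G_p).\]

Consider the bounded uniformly continuous maps $h\colon U(M)\to K$ with $h(vx)=h(x)$ for $v\in U(N)$. Let $\cK$ be their separated completion for the seminorm $m(\norm{h(\cdot)}^2)^{1/2}$. The algebra $\B(K)$ acts on the Hilbert space $\cK$ pointwise. This action commutes with the unitaries $\sigma_g$, $g\in G_p$, given by right translation. We shall construct a linear contraction $t\colon pH\to\cK$ such that
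\begin{equation}\label{intertwine}
tb=bt\quad(b\in M'),\qquad tg=\sigma_gt\quad(g\in G_p).
\end{equation}

\emph{Step 1: construction.} Let $\xi\in pH$ and $\lambda\ge1$. The set $\{yx\zeta:y\in N',\ \norm y\le\lambda\}$ is convex and weakly compact. Let $y_\lambda x\zeta$, where $\norm{y_\lambda}\le\lambda$, be its point nearest to $x\xi$. Put
\[t_\lambda^\xi(x)=y_\lambda\kappa_x,\qquad\rho_\lambda^\xi(x)=x\xi-y_\lambda x\zeta,\qquad d_\lambda^\xi(x)=\norm{\rho^\xi_\lambda(x)}^2.\]
These do not depend on the choice of $y_\lambda$. The nearest point inequality gives
\begin{equation}\label{nearest}
\norm{y\kappa_x-t^\xi_\lambda(x)}^2\le\norm{x\xi-yx\zeta}^2-d^\xi_\lambda(x)\qquad(\norm y\le\lambda).
\end{equation}
In particular $\norm{t^\xi_\lambda(x)}\le\norm\xi$ and $d^\xi_\lambda\le\norm\xi^2$.

The function $d^\xi_\lambda$ belongs to $\mathcal C$. If $x'$ is close to $x$, then a minimizer $y_\lambda$ for $x$ is almost minimizing for $x'$. By \eqref{nearest}, $y_\lambda\kappa_{x'}$ is then close to $t^\xi_\lambda(x')$, and it is also close to $y_\lambda\kappa_x$. Thus $t^\xi_\lambda$ is uniformly continuous. From the definition, $t^\xi_\lambda(vxg)=t^{g\xi}_\lambda(x)$ for $v\in U(N)$ and $g\in G_p$.

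For $\mu\ge\lambda$, inequality \eqref{nearest} yields
\[\norm{t^\xi_\lambda(x)-t^\xi_\mu(x)}^2\le d^\xi_\lambda(x)-d^\xi_\mu(x).\]
The numbers $m(d^\xi_\lambda)$ decrease to a limit. Hence $t^\xi_\lambda$ converges in $\cK$ as $\lambda\to\infty$. Call the limit $t\xi$. Then $\norm{t\xi}\le\norm\xi$ and $tg=\sigma_gt$.

\emph{Step 2: linearity over $M'$.} Suppose $y\in N'$ satisfies $\norm y\le C\lambda$ and $\norm{yx\zeta}\le C$. For every scalar $\alpha$ of modulus $\theta\in(0,1]$ we have $\norm{\rho^\xi_\lambda(x)-\alpha yx\zeta}^2\ge d^\xi_{(1+C)\lambda}(x)$. Expanding the square gives
\begin{equation}\label{orth}
2\abs{\ip{\rho^\xi_\lambda(x)}{yx\zeta}}\le\theta C^2+\theta^{-1}\bigl(d^\xi_\lambda(x)-d^\xi_{(1+C)\lambda}(x)\bigr).
\end{equation}

Now let $\xi_3=b\xi_1+\xi_2$, with $b\in M'\subseteq N'$. As $b$ commutes with $x$, the vector
\[\delta(x)=b\rho^{\xi_1}_\lambda(x)+\rho^{\xi_2}_\lambda(x)-\rho^{\xi_3}_\lambda(x)\]
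has the form $yx\zeta$, where $\norm y\le(2+\norm b)\lambda$ and
\[y\kappa_x=t^{\xi_3}_\lambda(x)-bt^{\xi_1}_\lambda(x)-t^{\xi_2}_\lambda(x).\]
Also $\norm{\delta(x)}$ is bounded independently of $x$ and $\lambda$. Apply \eqref{orth} to the three terms of
\[\norm\delta^2=\ip{\rho^{\xi_1}_\lambda}{b^*\delta}+\ip{\rho^{\xi_2}_\lambda}{\delta}-\ip{\rho^{\xi_3}_\lambda}{\delta},\]
with $C$ independent of $x$ and $\lambda$. Apply $m$, let $\lambda\to\infty$, and then let $\theta\to0$. We find that $m(\norm\delta^2)\to0$, that is, $t\xi_3=bt\xi_1+t\xi_2$. So $t$ is linear and satisfies \eqref{intertwine}.

\emph{Step 3: $t$ vanishes on $p(1-z)H$.} Extend the representation of $N'$ on $K$ to a unital completely positive map $\Lambda\colon\B(H)\to\B(K)$. By \eqref{intertwine}, the map $S\mapsto t^*\Lambda(S)t$ is a completely positive $M'$-bimodule map into the commutant of $pPp$ on $pH$, which is $P'p$. Compose it with the canonical isomorphism $P'p\to P'c$, where $c$ is the central support of $p$ in $P$. The image of $1$ is an admissible element $a$ with $ap=t^*t$. Since $a(1-z)=0$, we get $t\xi=0$ for $\xi\in p(1-z)H$.

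\emph{Step 4.} For such a vector with $\norm\xi\le1$, and for every $\lambda\ge1$,
\[f_{\xi,\zeta}(x)^2\le\norm\xi^2-d^\xi_1(x)\le\norm\xi^2-d^\xi_\lambda(x)\le2\norm{t^\xi_\lambda(x)}.\]
The first inequality is obtained by multiplying a contraction $y$ with $\ip{yx\zeta}{x\xi}=f_{\xi,\zeta}(x)$ by the number $f_{\xi,\zeta}(x)\le1$. Letting $\lambda\to\infty$ gives $m(f_{\xi,\zeta}^2)=0$, and hence $m(f_{\xi,\zeta})=0$.
\end{proof}

\subsection{Construction of the approximating algebras}\label{construction}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(3)} in Theorem \ref{main}]
Fix $u_1,\dots,u_k\in U(P)$, $\xi\in H$ and $\e>0$. By Lemma \ref{mean} and Proposition \ref{key}, every finite sum of the functions appearing in that proposition has infimum $0$. So there is an ultrafilter $\cU$ on the set $U(M)$ along which all of them tend to $0$.

Let $\cH\supseteq H$ be the ultrapower, and let $\cM$ be the commutant of $M'_\cU$. It contains $M$, the unitary $X=(x)_{x\in U(M)}$, and the commutant of $N'_\cU$. Let $\pi\in\cM$ be the projection onto the closed span of $M'_\cU H$. It commutes with $M$. The action of $M$ on $\pi\cH$ is normal, because $\omega_{y\eta}\le\norm y^2\omega_\eta$ on $M$ for $y\in M'_\cU$ and $\eta\in H$. We may thus regard $M$ as a von Neumann subalgebra of $\pi\cM\pi$.

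\emph{Step 1: the part that goes into $N$.} For a projection $p\in P$, let $s(p)$ be the projection onto the closed span of $N'_\cU Xp(1-z)H$. It commutes with $N'_\cU$. By the choice of $\cU$ it annihilates $X(1-p)H$, and therefore
\[s(p)X(1-p)\pi=0.\]
It follows that $s(p)$ and $s(1-p)$ are orthogonal, with sum $s:=s(1)$, and that $sXp\pi=s(p)X\pi$. Hence, for $y\in N'_\cU$,
\[\pi X^*ysX\pi\,p=\pi X^*ys(p)X\pi=p\,\pi X^*ysX\pi.\]
So $\pi X^*ysX\pi$ commutes with $P$. In particular,
\begin{equation}\label{gram}
\ip{ysXu_j\xi}{sXu_j\xi}=\ip{ysX\xi}{sX\xi}\qquad(y\in N'_\cU).
\end{equation}

\emph{Step 2: the complementary part.} The element $a=\pi X^*(1-s)X\pi$ of $\pi\cM\pi$ commutes with $P$, and $a(1-z)=0$. Let $r\le z\pi$ be its support. Take the polar decomposition $(1-s)X\pi=Wa^{1/2}$ in $\cM$, so that $W^*W=r$ and $WW^*\le1-s$.

By Lemma \ref{absolute}, $Pz$ is AFD relative to $\C z$ in $zMz$, hence also in the larger algebra $z\pi\cM\pi z$. By the same lemma, $z\pi$ is admissible for the inclusion $P\subseteq\pi\cM\pi$. So $r$ is admissible too. Using the lemma once more, we find a finite-dimensional algebra $F_0\subseteq r\cM r$ with unit $r$, and $f_j\in U(F_0)$, such that $\norm{(f_j-u_j)a^{1/2}\xi}<\e$. Put
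\[\cF=WF_0W^*,\qquad g_j=Wf_jW^*,\qquad\eta=(1-s)X\xi=Wa^{1/2}\xi.\]
Since $(1-s)Xu_j\xi=Wu_ja^{1/2}\xi$, we have
\begin{equation}\label{close}
\norm{g_j\eta-(1-s)Xu_j\xi}<\e.
\end{equation}
The space $D=\cF\eta$ is finite-dimensional, contains $\eta$, and lies in the range of $1-s$.

\emph{Step 3: returning to $M$.} By Lemma \ref{ultra}(b), there are projections $e_x\in N$ such that $(e_x)$ agrees with $s$ on $D$, on $X\xi$ and on every $Xu_j\xi$. By \eqref{gram} and Lemma \ref{ultra}(a), there are $v_{j,x}\in U(e_xNe_x)$ with
\[(v_{j,x})sX\xi=sXu_j\xi.\]

Let $E$ be the restriction of $\cF$ to $D$. Let $\mathcal A$ be the $C^*$-algebra of bounded families in $\prod_x(1-e_x)M(1-e_x)$ that are reduced by $D$ and whose restriction to $D$ lies in $E$. A unitary of $\cF$ commutes with $M'_\cU$, so Lemma \ref{ultra}(a) applies to a basis of $D$ and its image under that unitary. Thus the restriction map $\mathcal A\to E$ is onto.

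As the cone over $E$ is projective \cite[Chapter 10]{Lo}, the identity of $E$ lifts to a completely positive contractive order zero map $(\varphi_x)\colon E\to\mathcal A$. By the structure theorem for such maps \cite{WZ}, there are $*$-homomorphisms $\theta_x\colon E\to(1-e_x)M(1-e_x)$ with $\varphi_x=\theta_x(\cdot)\varphi_x(1)$. The family $(\varphi_x(1))$ is the identity on $D$. Therefore $(\theta_x(g))$ agrees with $g$ on $D$ for each $g\in E$.

Put $F_x=\theta_x(E)+\C(1-e_x)$ and
\[u_{j,x}=v_{j,x}+\theta_x(g_j|_D)+\bigl(1-e_x-\theta_x(1)\bigr).\]
This is a unitary of $e_xNe_x\oplus F_x$, and $(u_{j,x})X\xi=sXu_j\xi+g_j\eta$. By \eqref{close},
\[\lim_{x\to\cU}\norm{x^*u_{j,x}x\xi-u_j\xi}<\e\qquad(1\le j\le k).\]
So $w=x$, $e=e_x$ and $F=F_x$ satisfy Definition \ref{afd} for a suitable $x$.
\end{proof}

\subsection{When relative injectivity suffices}

\begin{proof}[Proof of Theorem \ref{sharp}]
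(b)$\Rightarrow$(a). Let $Nn$ be the properly infinite summand of $N$, let $c$ be the central support of $n$ in $M$, and let $\Phi$ be as in Definition \ref{inj}. The algebras $N(1-c)$ and $N(c-n)$ are normal quotients of $N(1-n)$. Hence they and their commutants are injective.

On $(1-c)H$, compose $\Phi$ with a conditional expectation onto $N'(1-c)$. This shows that $1-c$ is admissible. By Lemma \ref{absolute}, $P(1-c)$ is approximated by finite-dimensional subalgebras $F_1$ of $M(1-c)$.

On $cH$, extend the homomorphism $M'n\cong M'c\to N'(c-n)$ to a unital completely positive map $\Lambda\colon N'n\to N'(c-n)$. The map $y\mapsto\Phi(yn+\Lambda(yn))$ satisfies the hypotheses of Proposition \ref{infinite} for $Pc,Nc\subseteq Mc$. Taking direct sums, we obtain Definition \ref{afd} with $e=n$ and $F=\C(c-n)\oplus F_1$.

(a)$\Rightarrow$(b). If (b) fails, $N$ has a nonzero direct summand $Nq$ that carries a faithful normal tracial state and has no injective summand. Let $P=M=N\oplus Nq$, and embed $N$ by $b\mapsto(b,bq)$. Averaging over conjugation by $1$ and $(1,-q)$ is a conditional expectation from $N'$ onto $M'$. So $M$ is injective relative to $N$.

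Choose $H$ to contain a copy of $L^2(Nq)$ for each of the two summands of $M$, with trace vectors $\zeta$ and $\xi$ respectively. For $p=(0,q)$ we have $pz=0$, $\xi\in pH$ and $\zeta\in(1-p)H$. Given $x=(x_1,x_2)\in U(M)$, right multiplication by $x_1^*x_2$, viewed as a map from the first copy to the second, is a contraction in $N'$ sending $x\zeta$ to $x\xi$. Thus $f_{\xi,\zeta}\equiv1$. By Lemma \ref{mean} and Proposition \ref{key}, condition (1) of Theorem \ref{main} fails.
\end{proof}

\section{Consequences and examples}

\subsection{Properly infinite subalgebras}

\begin{corollary}\label{stable}
The algebra $P$ is injective relative to $N$ in $M$ if and only if $U(P\bar\otimes\B(\ell^2))$ is extremely amenable relative to $U(N\bar\otimes\B(\ell^2))$ in $U(M\bar\otimes\B(\ell^2))$.
\end{corollary}

\begin{proof}
Tensoring with $\B(\ell^2)$ leaves the three commutants unchanged and makes the three algebras properly infinite. Apply Theorems \ref{main} and \ref{sharp} and Proposition \ref{extreme}.
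\end{proof}

\begin{example}
Let an amenable locally compact group $\Gamma$ act on any properly infinite algebra $N$, and let $M=N\rtimes\Gamma$. Averaging over $\Gamma$ gives a conditional expectation from $N'$ onto $M'$. Hence $M$ is approximately conjugate into $N$, and every $U(M)$-flow with a $U(N)$-fixed point has a $U(M)$-fixed point. Neither group need be amenable.
\end{example}

\subsection{A dichotomy for factors}

\begin{corollary}\label{dichotomy}
Let $M$ be an infinite-dimensional factor and $N$ any von Neumann subalgebra. The following are equivalent.
\begin{enumerate}
\item $U(N)$ is co-amenable in $U(M)$.
\item Every $U(M)$-flow with a $U(N)$-fixed point has a $U(M)$-fixed point.
\item $M$ is injective, or $M$ is approximately conjugate into $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{extreme} and Theorem \ref{main}, only (1)$\Rightarrow$(3) remains. If $P=M$ is not injective, then $z=0$. In Subsection \ref{construction} we then have $a=0$ and $F_x=\C(1-e_x)$, so the unitaries $u_{j,x}$ lie in $N$.
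\end{proof}

\begin{example}
Let $M$ be the group factor of the free group on two generators, and let $N$ be the subfactor given by a subgroup of index two. Then $M$ is injective relative to $N$, but $U(N)$ is not co-amenable in $U(M)$.

Indeed, let $\alpha$ be the automorphism of order two with fixed point algebra $N$. It is outer, since $N'\cap M=\C$. On $w^*Nw$ it agrees with conjugation by $\alpha(w)^*w$. So if $M$ were approximately conjugate into $N$, then $\alpha$ would be approximately inner. This is impossible, because $M$ is full and its inner automorphisms form a closed subgroup \cite{Co2}.
\end{example}

\begin{corollary}
Let $M$ be a ${\rm II}_1$ factor with separable predual, and let $p\ne0,1$ be a projection. The stabilizer of $p$ under conjugation is co-amenable in $U(M)$ if and only if $M$ has property $\Gamma$.
\end{corollary}

\begin{proof}
The stabilizer is $U(N)$ for $N=\{p\}'\cap M$. The factor $M$ is approximately conjugate into $N$ exactly when it has a central sequence of projections of the same trace as $p$. This is equivalent to property $\Gamma$ \cite{Di}, which the injective factor has. Apply Corollary \ref{dichotomy}.
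\end{proof}

\section{Groups of non-singular transformations}

Let $(\Omega,\mu)$ be a standard non-atomic probability space. The uniform topology on the group $\Aut^*(\Omega,\mu)$ of its non-singular transformations is defined by the left-invariant metric $d(S,T)=\mu\{x:Sx\ne Tx\}$. The measure-preserving subgroup is shown to be non-amenable in \cite[\S4.3]{GP}, by an argument that needs a bi-invariant metric.

\begin{theorem}
The group $\Aut^*(\Omega,\mu)$ is not amenable in the uniform topology.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a non-amenable countable group acting freely on $\Omega$ and preserving $\mu$. Fix a finite set $E\subseteq\Gamma$ and $\e>0$, and suppose $\Aut^*(\Omega,\mu)$ is amenable. After taking inverses, the F\o lner criterion of Schneider and Thom \cite[Theorem 4.5]{ST} gives a finite set $F=\{S_1,\dots,S_n\}$ of transformations and permutations $\pi_g$ of $F$ such that
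\[\frac1n\sum_{T\in F}d(Tg,\pi_g(T))<\e\qquad(g\in E).\]

For $T\in F$ and almost every $x$, the list $S_1^{-1}Tx,\dots,S_n^{-1}Tx$ contains $x$. Write its first entry in the orbit $\Gamma x$ as $\gamma(T,x)x$, where $\gamma(T,x)\in\Gamma$. If $Tgx=T'x$, then the pairs $(T,gx)$ and $(T',x)$ give the same list and the same orbit. Hence $\gamma(T,gx)g=\gamma(T',x)$.

Let $\beta$ be the distribution of $\gamma(T,x)$ when $T$ is uniform in $F$ and $x$ is independent of it with law $\mu$. Both $\gamma(T,gx)$ and $\gamma(\pi_g(T),x)$ also have distribution $\beta$. Therefore $\norm{\beta g-\beta}_1<2\e$ for all $g\in E$. This is Reiter's condition for $\Gamma$, a contradiction.
\end{proof}

\end{document}
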